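# Optimal Mean-Field Stabilization of Topological Superfluidity of Lattice Fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spinless lattice fermions with attractive interactions can form a chiral $p$-wave superfluid, but density instabilities have held its calculated critical temperature to one or two percent of the hopping $t$. We determine how far this temperature can be raised by shaping a density-density interaction, within unrestricted Hartree-Fock-Bogoliubov theory. If no attractive coupling is stronger than $V$, pairing is impossible above $V/4$. We prove that on the square lattice this ceiling can be approached arbitrarily closely for every $V\le4t$. The interaction is a nearest-neighbor attraction with a weaker, sign-alternating tail of large but finite range. The uniform superfluid, with Chern number $\pm1$, then has a lower free energy than every competing mean-field state with any unit cell, and its gap also approaches the largest possible value. At $V=1.9t$ we obtain $T_c>0.47t$, compared with $0.013t$ found earlier at the same attraction on the honeycomb lattice.

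## I. Introduction

Vortices of a two-dimensional $p_x+ip_y$ superfluid bind Majorana zero modes [1], and spinless fermions in an optical lattice offer a simple setting for this phase [2]. The difficulty is its low critical temperature. The attraction that pairs the fermions also makes them cluster, so the uniform state is lost before pairing becomes strong [3–5].

Midtgaard, Wu and Bruun [4] optimized a boson-mediated attraction on the square lattice and reached a Berezinskii-Kosterlitz-Thouless (BKT) temperature of $0.017t$. Liu and Yin [3] had reported $0.11t$ for dipoles, but Ref. [4] finds that those parameters are phase separated. Zhang, Tewari and Scarola [6] proposed counteracting phase separation with a weaker repulsion at longer range. On the honeycomb lattice, with nearest-neighbor (NN) attraction $1.9t$, this raised the mean-field $T_c$ from about $0.001t$ to $0.013t$, beyond which stripe order intervened. They tested unit cells of up to six sites, observed that an alternating tail is favorable, and anticipated higher temperatures on other lattices. Other recent work obtains chiral pairing from repulsion in multiorbital bands [7,8]. We keep a single band with real NN hopping.

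We solve the optimization problem raised by Ref. [6] on the square lattice, in the same approximation. For attraction at most $V\le4t$, the supremum of $T_c$ over finite-range density-density interactions is exactly $V/4$, even when the superfluid must be uniform, topological and globally stable. The stiffness criterion of Refs. [3,4] gives $T_{\rm BKT}>0.13t$ for our state, close to the kinetic-energy bound $0.159t$.

Two known ideas enter the construction. Long-range interactions give pairing that is nearly local in momentum, with many nearly degenerate channels [9], and a weak short-range term can select among such channels [10]. Our stability argument builds on the methods of Refs. [11–13]. In particular, Ref. [13] proves translation invariance near $T_c$ for a BCS functional without Hartree and Fock terms. We keep those terms, which cause the instabilities at issue, and work down to $T=0$.

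Section II defines the mean-field problem. Section III gives the ceiling and a criterion that excludes all competing orders. Section IV constructs the interaction and verifies the criterion. Section V discusses the scope of the result.

## II. Model and Methods

We consider, with $k_B=1$,

$$
H=-t\sum_{\langle ij\rangle}(c_i^\dagger c_j+{\rm H.c.})-\mu\sum_i(n_i-\tfrac12)+\frac12\sum_{i\ne j}W(i-j)(n_i-\tfrac12)(n_j-\tfrac12)
\tag{1}
$$

on the square lattice. The interaction has finite range and obeys $W\ge-V$. We write $\varepsilon=-2t(\cos k_x+\cos k_y)$, $h=\varepsilon-\mu$ and $Q=(\pi,\pi)$.

Lattice functions are identified with their Fourier series, $\int$ is the Brillouin-zone average, and $\|\cdot\|$ is the $\ell^2$ norm. Functions of $k$, such as $h$, act by multiplication in momentum space. Interactions, such as $W$, act by multiplication in real space, and their Fourier transforms carry a hat.

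A Hartree-Fock-Bogoliubov (HFB) state is specified by $z_{ij}=\langle c_j^\dagger c_i\rangle-\delta_{ij}/2$ and $\alpha_{ij}=\langle c_jc_i\rangle$, with

$$
m=\begin{pmatrix}z&\alpha\\ \alpha^\dagger&-z^*\end{pmatrix},\qquad m^2\le\tfrac14 .
$$

We allow every periodic $m$, with no limit on the unit cell. The grand potential is

$$
\Omega={\rm tr}(hz)+\frac12\sum_{ij}W(i-j)\big(z_{ii}z_{jj}-|z_{ij}|^2+|\alpha_{ij}|^2\big)+\frac T2{\rm Tr}\,\phi(m^2),
\tag{2}
$$

where traces and sums are taken per site, and

$$
\phi(x^2)=\sum_\pm(\tfrac12\pm x)\ln(\tfrac12\pm x)=-\ln2+2x^2+\tfrac43x^4+\cdots .
$$

All nonconstant coefficients of this series are positive. The terms with $i=j$ in Eq. (2) vanish, so the on-site value of $W$ may be chosen freely. As in Ref. [6], $T_c$ is the highest temperature at which the minimizer is paired.

A uniform state with even $z(k)$ is a vector field $\mathbf m(k)=(\alpha,z)\in\mathbb C\times\mathbb R=\mathbb R^3$, with density $n=\frac12+\int z$. It is self-consistent if

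$$
\mathbf m=-\frac{\mathbf B}{\kappa},\qquad
\mathbf B=\Big(W\alpha,\ h+\hat W(0)\textstyle\int z-Wz\Big),\qquad
\kappa=2E\coth\frac E{2T},
\tag{3}
$$

where $E=|\mathbf B|$ is the quasiparticle energy. For $T>0$ we have $\kappa=2T\phi'(|\mathbf m|^2)$, and for $T=0$ we have $\kappa=2E$.

Let $M_T(\kappa)$ be the largest root of $M=\tanh(\kappa M/4T)$, with $M_0=1$. It is positive for $\kappa>4T$, nondecreasing in $\kappa$ and nonincreasing in $T$. Equation (3) gives

$$
|\mathbf m|=\tfrac12M_T(\kappa),\qquad E=\tfrac12\kappa M_T(\kappa).
\tag{4}
$$

## III. Competing Orders

### A. The normal state

The function $\phi(x^2)-2x^2$ is convex in $x$. The matrix $m(z,0)$ is the average of the unitarily equivalent matrices $m(z,\pm\alpha)$. Hence

$$
\Omega(z,\alpha)-\Omega(z,0)\ge(2T-V/2)\,{\rm tr}\,\alpha\alpha^\dagger .
$$

Removing the pairing leaves the density unchanged and lowers $\Omega$ when $T>V/4$. This argument applies on any lattice.

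For a paired solution of Eq. (3), we have $\langle\alpha,\kappa\alpha\rangle=-\langle\alpha,W\alpha\rangle\le V\|\alpha\|^2$, so $\min\kappa\le V$. We obtain two ceilings:

$$
T_c\le V/4,\qquad \min_kE\le\tfrac12VM_T(V).
\tag{5}
$$

### B. Density waves and phase separation

Let $m_0$ solve Eq. (3) with $\kappa>0$, and let $m=m_0+\delta m$ be any periodic state. Klein's inequality for the strictly convex function $\phi$, applied in each Bloch sector, gives

$$
\frac T2{\rm Tr}\big[\phi(m^2)-\phi(m_0^2)\big]\ge\frac14{\rm Tr}\,\kappa\,(m^2-m_0^2),
\tag{6}
$$

with equality only if $m^2=m_0^2$. At $T=0$ the same statement follows from $m^2\le\frac14=m_0^2$.

Insert Eq. (6) into Eq. (2). The terms linear in $\delta m$ cancel by Eq. (3). Expand the quadratic terms using

$$
\delta\alpha_{j+r,j}=\sum_qe^{iq\cdot j}\alpha_q(r),\qquad \delta z_{j+r,j}=\sum_qe^{iq\cdot j}z_q(r),
$$

and let $S_q$ denote multiplication by $e^{-iq\cdot r}$. Antisymmetry and Hermiticity become

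$$
\alpha_q(-r)=-(S_q\alpha_q)(r),\qquad z_{-q}(r)=(S_qz_q)(-r)^* .
\tag{7}
$$

Averaging the $z$ terms at $q$ and $-q$, we find

$$
\Omega(m)-\Omega(m_0)\ge\frac12\sum_q\big[\mathcal P(\alpha_q)+\mathcal D_q(z_q)\big],
\tag{8}
$$

where

$$
\begin{aligned}
\mathcal P(\psi)&=\langle\psi,(\kappa+W)\psi\rangle,\\
\mathcal D_q(\psi)&=\tfrac12\langle\psi,(\kappa-W)\psi\rangle+\tfrac12\langle S_q\psi,(\kappa-W)S_q\psi\rangle+\hat W(q)|\psi(0)|^2 .
\end{aligned}
$$

Equation (8) holds for deviations of any size. Positivity of $\mathcal D_q$, and of $\mathcal P$ under the constraint (7), therefore excludes stripes, bond order and pair-density waves, including those reached through first-order transitions.

It also settles the Maxwell construction. Coexisting phases must minimize $\Omega$ at the same $\mu$, so there is no phase separation if all minimizers have the same density.

## IV. Enhancing Topological Superfluidity

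### A. Interaction and main result

Write $(-1)^r=(-1)^{r_x+r_y}$, and call sites even or odd accordingly. We take

$$
W=f+\lambda g,\qquad f(r)=U(-1)^rv(r),\qquad v(r)=\Big(1-\frac{|r_x|}R\Big)_+\Big(1-\frac{|r_y|}R\Big)_+,
\tag{9}
$$

with $R$ even. The transform $\hat v\ge0$ is the Fejér kernel. It has $\int\hat v=1$ and concentrates at $k=0$ as $R\to\infty$. Moreover, $\hat f(q)=U\hat v(q-Q)\ge0$ and $\hat f(0)=0$.

The function $g$ equals $-1$ on the four NN sites and $5/N$ on the $N$ odd sites with $3\le|r_x|+|r_y|\le\ell$. It vanishes elsewhere, so $\hat g(0)=1$.

Each part has its own role. The staggered term $f$ supplies the pairing energy. The NN term in $g$ selects the $p$-wave channel. The repulsive shell in $g$ protects long wavelengths, which is the mechanism of Ref. [6].

**Theorem.** *Let $0<V\le4t$, $0<T_*<V/4$ and $\delta>0$. There are an interaction (9) and an interval of densities below half filling with the following properties.*

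1. *The NN coupling $V_1$ satisfies $-V\le V_1<0$. Every other nonzero coupling has sign $(-1)^r$ and magnitude smaller than $|V_1|$.*
2. *For every $T\in[0,T_*]$ and every density in the interval, there is a $\mu$ at which a uniform $p_x+ip_y$ state of that density minimizes $\Omega$ among all periodic states. The minimizer is unique up to a global phase and time reversal.*
3. *This state has Chern number $\pm1$ and gap at least $\frac12VM_T(V)-\delta$.*

Both ceilings in Eq. (5) are therefore sharp. The proof occupies Secs. IV B–E. Throughout, $4T_*<U<V$, $0\le T\le T_*$ and $M_*=M_{T_*}(U)>0$.

### B. Two coupled modes

As $R\to\infty$, the term $f$ couples $k$ only to $Q-k$. We therefore first minimize

$$
F=\sum_{j=1,2}\big[\mathbf H_j\cdot\mathbf m_j+T\phi(|\mathbf m_j|^2)\big]-U\mathbf m_1\cdot\mathbf m_2
$$

over $|\mathbf m_j|\le\frac12$. Here $\mathbf H_{1,2}=\mathbf w\pm(0,e)$ and $\mathbf w=(b,-\mu')$. A minimizer obeys

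$$
\kappa_1\mathbf m_1-U\mathbf m_2=-\mathbf H_1,\qquad \kappa_2\mathbf m_2-U\mathbf m_1=-\mathbf H_2,
\tag{10}
$$

with $\kappa_j$ defined from $\mathbf B_{1,2}=\mathbf H_{1,2}-U\mathbf m_{2,1}$ as in Eq. (3). The scalar form of Eq. (6) shows that, around any solution with $\kappa_j>0$,

$$
\delta F\ge\tfrac12\kappa_1|\delta\mathbf m_1|^2+\tfrac12\kappa_2|\delta\mathbf m_2|^2-U\,\delta\mathbf m_1\cdot\delta\mathbf m_2 .
\tag{11}
$$

Equality requires the lengths $|\mathbf m_j|$ to be unchanged. We need four facts.

**(a) Stability margin.** Let $d>0$, and suppose that one of the following holds:

$$
|b|\ge d,\qquad -\mu'-|e|\ge d,\qquad |e|-|\mu'|\ge U+d .
\tag{12}
$$

Then the minimizer is unique, and

$$
\kappa_j>2d,\qquad(\kappa_1-2d)(\kappa_2-2d)\ge U^2 .
\tag{13}
$$

In the first two cases, there is a unit vector $\mathbf u$ with $\mathbf u\cdot\mathbf H_j\ge d$ for both $j$. Put $\eta_j=-\mathbf u\cdot\mathbf m_j$. Replacing each $\eta_j$ by $|\eta_j|$ would lower $F$ if either were negative, so $0\le\eta_j\le\frac12$. Equation (10) then gives $\kappa_1\eta_1-U\eta_2\ge d\ge2d\eta_1$, and likewise with $1\leftrightarrow2$. Thus $\eta_j>0$, and multiplying the two inequalities yields Eq. (13).

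In the third case, $\kappa_j\ge2|\mathbf B_j|\ge2|\mathbf H_j|-U\ge U+2d$. In all cases uniqueness follows from Eq. (11).

The coefficient matrix in Eq. (10) has an inverse with positive entries, so $\alpha_j$ is a positive multiple of $-b$. In the second case of Eq. (12), $z_j\le-d/\kappa_j$. In the third case, $z_{1,2}$ has the sign of $\mp e$.

**(b) Small $\mathbf w$.** Let $\mathbf w=0$, $e\ne0$ and $M=M_T(U)$. For $|e|\le UM$, Eq. (10) is solved by

$$
\kappa_j=U,\qquad z_1=-z_2=-\frac e{2U},\qquad \alpha_1=\alpha_2,\qquad |\alpha_j|^2=\frac{M^2-e^2/U^2}4 .
$$

For $|e|>UM$, it is solved by $\alpha_j=0$ and $z_1=-z_2=-e/(\kappa+U)$, where $\kappa_1=\kappa_2=\kappa>U$ satisfies $(\kappa+U)M_T(\kappa)=2|e|$.

By Eq. (11) these are the only minimizers. Indeed, for $\kappa_j=U$, equality fixes $\mathbf m_1-\mathbf m_2$ and both lengths, which leaves only the common phase of $\alpha_j$ free. In both regimes,

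$$
z_1+z_2=0,\qquad e(z_2-z_1)\ge M|e|\min(|e|/U,1).
\tag{14}
$$

Since $F$ is jointly continuous, the $z_j$ and $|\alpha_j|$ of any minimizer converge to these values as $\mathbf w\to0$. The convergence is uniform in $T$, and in $e$ on compact sets excluding zero.

**(c) Gap.** Under Eq. (12),

$$
\kappa_j\ge U-2\sqrt{U|\mathbf w|/M_*}.
\tag{15}
$$

To see this, suppose $\kappa_1<U$. Then $\kappa_2\ge U^2/\kappa_1>U$, and Eq. (4) gives $|\mathbf m_2|\ge\max(|\mathbf m_1|,M_*/2)$. Adding the two equations (10) gives $(\kappa_1+\kappa_2-2U)|\mathbf m_2|\le2|\mathbf w|$. The bracket is at least $(U-\kappa_1)^2/U$, which proves the claim.

**(d) Density.** If $\mu'<0$, then $z_1+z_2\le0$. This is because exchanging the two modes and reversing both $z_j$ changes only the term $-\mu'(z_1+z_2)$ in $F$.

### C. The uniform solution

Let $s=\sin k_x+i\sin k_y$, and define

$$
\mathcal R=\{k:\ UM_*/4\le|\varepsilon|\le UM_*/2\},\qquad \beta_0=\frac{M_*}{16}\int_{\mathcal R}|s| .
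$$

We fix the parameters in the following order.

1. Choose $0<w_0\le(4t-U)/6$ so small that $|\alpha_j|\ge M_*/4$ whenever $k\in\mathcal R$, $|e-\varepsilon(k)|\le w_0$ and $|\mathbf w|\le w_0$. Fact (b) allows this.
2. Restrict $\mu$ to $[-\mu_2,-\mu_1]$, where $\mu_2=w_0/2$ and $0<\mu_1<\mu_2$.
3. Choose $0<\sigma\le\beta_0$ so small that $\{|s|\le\sigma\}$ consists of four patches disjoint from $\mathcal R$. Require $|\varepsilon|\le\mu_1/4$ on the patches around $(\pi,0)$ and $(0,\pi)$, and $|\varepsilon|\ge(4t+U)/2$ on those around $0$ and $Q$. Put $c_0=\beta_0\sigma$.
4. Choose $\ell$ so that $N\ge16$ and $5/\sqrt N\le c_0$. Then $g\le c_0/4$.
5. Take $\lambda\le V-U$ small, and put $d=\lambda c_0/2$.
6. Take $R>U/\lambda$ large, depending on $\lambda$.

For large $R$ we have $|V_1|=U(1-1/R)+\lambda\in(U,V]$. All other nonzero couplings have magnitude at most $U$ and sign $(-1)^r$. This proves part 1 of the theorem.

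Let $\mathcal S$ be the real vector space of continuous fields with the symmetry of $p_x+ip_y$ pairing. That is, $z$ has the symmetry of the square and $\alpha=\alpha_x+i\alpha_y$. Here $\alpha_x$ is real, odd in $k_x$ and even in $k_y$, and $\alpha_y(k_x,k_y)=\alpha_x(k_y,k_x)$. The NN part of $\alpha$ is then $\beta s$, with $\beta=\int{\rm Re}(s^*\alpha)$.

Let $P$ restrict a field, in real space, to the origin and the support of $g$. The set

$$
\mathcal Y=\{\mathbf y\in P\mathcal S:\ \|\mathbf y\|\le\tfrac12,\ \beta\ge\beta_0\}
$$

is nonempty, finite-dimensional, compact and convex. For $\mathbf y=(\alpha^y,z^y)\in\mathcal Y$, define

$$
b=\lambda g\alpha^y,\qquad e=\varepsilon-\lambda gz^y,\qquad \mu'=\mu-\lambda\textstyle\int z^y,\qquad \mathbf H=(b,\ e-\mu').
$$

With $\tilde{\mathbf m}(k)=\mathbf m(Q-k)$, Eq. (3) on $\mathcal S$ becomes

$$
\mathbf m=-\mathbf B/\kappa,\qquad \mathbf B=\mathbf H-U\hat v*\tilde{\mathbf m},
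\tag{16}
$$

together with $\mathbf y=P\mathbf m$. We solve it in three steps.

*Step 1: $R=\infty$ at fixed $\mathbf y$.* Since $g$ lives on odd sites, $b(Q-k)=b(k)$ and $e(Q-k)=-e(k)$. Dropping the convolution therefore turns Eq. (16) into Eq. (10).

By the Cauchy-Schwarz inequality, $b=-\lambda(\beta s+b')$ with $|b'|\le c_0/2$. Where $|s|\ge\sigma$, it follows that $|b|\ge d$ and that the phases of $-b$ and $s$ differ by at most $\pi/6$. On the four patches, the second or third condition in Eq. (12) holds for small $\lambda$.

Fact (a) thus gives a unique minimizing field $\mathbf m_\infty\in\mathcal S$, with an associated function $\kappa_\infty$. By uniqueness, both are continuous in $(k,\mathbf y,T,\mu)$. The NN amplitude satisfies

$$
\beta(\mathbf m_\infty)\ge\frac12\cdot\frac{M_*}4\int_{\mathcal R}|s|-\frac\sigma2\ge\frac32\beta_0 .
\tag{17}
$$

*Step 2: finite $R$ at fixed $\mathbf y$.* Put $a=(\kappa_\infty-2d)^{-1/2}$. Equation (13) says that $U\tilde a\le(\kappa_\infty-2d)a$. The parameters range over a compact set, so for large $R$, uniformly in them,

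$$
U\hat v*\tilde a\le(\kappa_\infty-\tfrac32d)\,a .
\tag{18}
$$

The Jacobian of $\mathbf B\mapsto-\mathbf B/\kappa$ has norm $1/\kappa$, by concavity of $\tanh$. Use the norm $\sup_k|\mathbf m|/a$ on $\mathcal S$. Take a ball around $\mathbf m_\infty$ so small that $|\kappa-\kappa_\infty|\le d/2$ on it for all large $R$. On this ball, the map in Eq. (16) has Lipschitz constant at most

$$
\sup_k\frac{\kappa_\infty-3d/2}{\kappa_\infty-d/2}<1 .
$$

The map displaces $\mathbf m_\infty$ by an amount that tends to zero as $R\to\infty$. The contraction principle gives a solution $\mathbf m_R$ that is continuous in $\mathbf y$ and converges uniformly to $\mathbf m_\infty$.

The momentum-space kernel of $f$ is nonnegative. The Schur test with Eq. (18) therefore gives $|\langle\psi,f\psi\rangle|\le\int(\kappa_\infty-\frac32d)|\psi|^2$, and so

$$
A_\pm\equiv\kappa\pm f\ge d .
\tag{19}
$$

*Step 3: self-consistency.* By Eq. (17), the continuous map $\mathbf y\mapsto P\mathbf m_R$ sends $\mathcal Y$ into itself for large $R$. Brouwer's theorem gives a fixed point. It solves Eq. (3) and obeys Eq. (19) and $\beta\ge\beta_0$.

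### D. Exclusion of competing orders

Let $\Pi$ project onto the four NN sites. Constants in this subsection are independent of $\lambda$, $R$, $T$, $\mu$ and $q$. In particular, $A_\pm\le C$.

*Uniform pairing.* The operator $\kappa+W$ commutes with reflections, so Eq. (3) makes both $\alpha_x$ and $\alpha_y$ zero modes. Since $\beta>0$, every odd function can be written as $\psi=\zeta\alpha_x+\zeta'\alpha_y+\psi'$ with $\Pi\psi'=0$. Using $\kappa+W\ge A_+-\lambda\Pi$, we obtain

$$
\mathcal P(\psi)=\mathcal P(\psi')\ge d\|\psi'\|^2 .
\tag{20}
$$

The other channels require two observations.

*A pointwise bound.* The $z$ component of Eq. (16) reads $A_-z=-h+O(\lambda)$. Translation by $r$ commutes with $\kappa$ and changes $f$ into $(-1)^rf$, up to an error of operator norm $C|r|/R$. Translate the equation by $r$ and take its inner product with $\psi$. This gives

$$
|(h\psi)(r)|\le\tfrac12\|A_\pm\psi\|+C(\lambda+|r|/R)\|\psi\|,
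$$

with $A_+$ for odd $r$ and $A_-$ for even $r$. Since $d\le A_\pm\le C$ and $R>U/\lambda$, it follows that

$$
|(h\psi)(r)|\le C_r\langle\psi,A_\pm\psi\rangle^{1/2}.
\tag{21}
$$

*A compactness statement.* For nonzero $q\in[-\pi,\pi]^2$, let $p_q=(S_q^{-1}hS_q-h)/|q|$. This is an NN hopping operator whose largest amplitude lies between $\sqrt2t/\pi$ and $t$.

Consider a sequence of unit vectors $\psi$, with $q$ and $\mu$ allowed to vary along it. Suppose that $h\psi$ and $p_q\psi$ tend to zero at every site of one sublattice. Then $\psi$ tends to zero at every site.

To prove this, pass to any subsequence along which $\psi$ converges weakly to $\psi_\infty$, $\mu$ converges, and $p_q\to p\ne0$. The operator $p$ exchanges the sublattices. It is injective, because it multiplies by a nonzero trigonometric polynomial. Thus $\psi_\infty$ vanishes on the opposite sublattice. The condition on $h\psi$ then reduces to $\mu\psi_\infty=0$, and $|\mu|\ge\mu_1$ finishes the argument.

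*Pair-density waves.* Suppose that, along a sequence $\lambda\to0$, there are $q\ne0$ and unit vectors with $\psi(-r)=-(S_q\psi)(r)$ and $\mathcal P(\psi)\le0$. Then

$$
d\le\langle\psi,A_+\psi\rangle\le\lambda\|\Pi\psi\|^2\le\lambda ,
$$

so $\|\Pi\psi\|^2\ge c_0/2$.

The part of $\psi$ that is even under $r\to-r$ is $\psi_e=\frac12(1-S_q)\psi$. The form $\mathcal P$ does not mix the two parities, and it is nonnegative on the odd part by Eq. (20). Hence $\mathcal P(\psi_e)\le0$, which gives

$$
\langle\psi_e,A_+\psi_e\rangle\le\lambda\|\Pi\psi_e\|^2\le\lambda|q|^2/4 .
$$

By Eq. (21), at each odd site $h\psi=O(\sqrt\lambda)$ and $h\psi_e=O(|q|\sqrt\lambda)$. The identity

$$
|q|\,S_qp_q\psi=(1-S_q)h\psi-2h\psi_e
$$

then gives $p_q\psi=O(\sqrt\lambda)$ at each odd site, uniformly as $q\to0$. The compactness statement forces $\Pi\psi\to0$, a contradiction.

*Density and bond order.* Since $\lambda g\le d/2$, we have $\kappa-W\ge A_-/2$. Also, $\hat W\ge\lambda\hat g$. Suppose that $\mathcal D_q(\psi)\le0$ for unit vectors along a sequence $\lambda\to0$. Then

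$$
\frac d2\le\frac14\langle\psi,A_-\psi\rangle+\frac14\langle S_q\psi,A_-S_q\psi\rangle\le-\lambda\hat g(q)|\psi(0)|^2 .
$$

This requires $\hat g(q)<0$. Because $\hat g(0)=1$, it keeps $|q|$ bounded away from zero. It also keeps $|\psi(0)|$ bounded away from zero.

By Eq. (21), both $h\psi$ and $hS_q\psi$ are $O(\sqrt\lambda)$ at each even site. The same then holds for $p_q\psi$. The compactness statement forces $\psi(0)\to0$, again a contradiction.

*Uniqueness.* For small $\lambda$, Eq. (8) now shows that our solution is a global minimizer. Any other minimizer has the same $z$, the same $m^2$, and a uniform pair field $\zeta\alpha_x+\zeta'\alpha_y$. Equality of $m^2$ requires

$$
|\zeta\alpha_x+\zeta'\alpha_y|^2=\alpha_x^2+\alpha_y^2 .
$$

For large $R$, the pair field is nonzero at $(\frac\pi2,0)$, $(0,\frac\pi2)$ and $(\frac\pi2,\frac\pi2)$, as it is for $\mathbf m_\infty$. Evaluating the condition at these points gives $|\zeta|=|\zeta'|=1$ and $\zeta'=\pm i\zeta$.

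### E. Chern number, gap and density

By fact (a) and uniform convergence, ${\rm Re}(s^*\alpha)>0$ wherever $|s|\ge\sigma$. Likewise, $z>0$ on the patch around $k=0$, and $z<0$ on the other three patches. The linear interpolation between $\mathbf m$ and $(s,\ \cos k_x+\cos k_y-1)$ therefore never vanishes. The latter field points north only at $k=0$, where it is nondegenerate. The Chern number is thus $\pm1$.

Equation (15) gives $\kappa\ge U-2\sqrt{Uw_0/M_*}-d/2$. Choosing $U$ close to $V$, and then $w_0$ and $\lambda$ small, we obtain the gap in part 3 from Eq. (4).

It remains to fix the density. At $\mu=-\mu_2$, the second condition in Eq. (12) holds with $\mu_2/2$ in place of $d$ wherever $|\varepsilon|\le\mu_2/4$. Facts (a) and (d) then give $n\le\frac12-2\nu$ for small $\lambda$ and large $R$. Here $\nu>0$ is independent of $T$, $\mu_1$ and all later choices.

By Eq. (14), we may choose $\mu_1$ so small that $n\ge\frac12-\nu$ at $\mu=-\mu_1$ for all $T\le T_*$.

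The density is continuous in $\mu$. Indeed, the fields $\mathbf B$ are bounded trigonometric polynomials of fixed degree, limits of minimizers are minimizers, and all minimizers at a given $\mu$ share one density. Every $n\in[\frac12-2\nu,\frac12-\nu]$ is therefore attained at every $T\le T_*$. This completes the proof. ∎

### F. Phase stiffness

Following Refs. [3,4], we estimate the BKT temperature by inserting the mean-field stiffness $J$ into $T_{\rm BKT}=\frac\pi2J(T_{\rm BKT})$ [14].

A pair-phase gradient $\theta$ along $x$ shifts $k_x$ by $\theta/2$ in the hopping and costs $J\theta^2/2$ per site. The term linear in $\theta$ couples only to the odd part $z_o$ of $z(k)$. By Eq. (2), this part decouples at second order and costs $\frac12\langle z_o,(\chi^{-1}-W)z_o\rangle$, where $\chi^{-1}=4T\cosh^2(E/2T)$. Minimizing over $z_o$ gives

$$
4J=-\frac12\int\varepsilon z-\big\langle\partial_{k_x}\varepsilon,\ (\chi^{-1}-W)^{-1}\partial_{k_x}\varepsilon\big\rangle .
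\tag{22}
$$

By Eq. (14), the first term is at least $\frac M4\int|\varepsilon|\min(|\varepsilon|/U,1)$, up to an error that the construction makes arbitrarily small.

We have $\int|\varepsilon|=16t/\pi^2$. The density of states is $1/[4\pi t\,{\rm AGM}(1,|\varepsilon|/4t)]$, where AGM is the arithmetic-geometric mean. It is therefore at most $1/(2\pi\sqrt{t|\varepsilon|})$, and

$$
\int|\varepsilon|\min(|\varepsilon|/U,1)\ge\frac{16t}{\pi^2}-\frac{4V^{3/2}}{15\pi\sqrt t}.
$$

Take $V=1.9t$ and $T\le0.13t$, with $U$ close to $V$. Then $M>0.998$ and $E>0.94t$, so $\chi^{-1}>179t$. The first term in Eq. (22) exceeds $0.348t$. The subtracted term is at most $2t^2/(179t-V)<0.012t$. Thus $\frac\pi2J>0.131t$ throughout this temperature range, and the estimate gives

$$
T_{\rm BKT}>0.13t .
$$

For comparison, the kinetic energy bounds the stiffness for any density-density interaction [15]. With NN hopping this bound is $J\le t/\pi^2$, or $T_{\rm BKT}\le t/2\pi\approx0.159t$.

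## V. Discussion and Conclusion

Within HFB theory, density instabilities impose no limit on topological superfluidity beyond the limit already set by the strength of the attraction. At $V=1.9t$ the theorem gives $T_c>0.47t$. This is 36 times the optimum of Ref. [6] in units of $t$, and 27 times in units of the bandwidth. At $V=4t$, $T_c$ approaches $t$. The stiffness estimate is more than seven times that of Ref. [4]. Stability holds against every unit cell, from $T=0$ to $T_*$.

The result has three limitations.

- **It is a mean-field theorem.** Like the calculations it is compared with, it does not establish superfluidity of the exact Hamiltonian. HFB theory omits the screening of the peak $\hat f(Q)=UR^2$. We expect screening to reduce pairing substantially at large $R$, so our temperatures are not predictions for an experiment.
- **The tail is long and alternating.** It contains attraction as well as repulsion. We have not estimated the range required, and the density interval may be narrow.
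- **Attainment is proved only on the square lattice.** The ceiling $V/4$ also holds on the honeycomb lattice, but we have not shown that it is reached there.

The criterion (8) requires neither a long range nor a small parameter. It can therefore be used to test shorter-range interactions against all periodic competitors at once.
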